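\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lc}{LC}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inte}{int}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Vq}{\widetilde V_q}
\newcommand{\ac}{\widetilde C^{e}_{q}}
\newcommand{\scm}{\widetilde C^{s}_{q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}

\title[Dual curvature measures for log-concave functions: short proofs]{Short proofs of the variational formula and the Minkowski theorem for dual curvature measures of log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
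We give short proofs of both main theorems of Huang, Liu, Xi, and Zhao on dual curvature measures for log-concave functions. The variational formula follows from one application of dominated convergence in polar coordinates on the epigraph. The even Minkowski problem is solved with Fenchel's inequality and a weak limit. Only textbook results are used.
\end{abstract}

\maketitle

\section{Introduction}

Many measures in convex geometry arise by differentiating a geometric invariant. Volume gives the surface area measure, and the dual quermassintegrals give the dual curvature measures of Huang-Lutwak-Yang-Zhang \cite{HLYZ}. For log-concave functions, the integral takes the place of volume and sup-convolution takes the place of Minkowski addition. The resulting first variation was studied by Colesanti-Fragal\`a \cite{CF} and Cordero-Erausquin and Klartag \cite{CK}, and was computed in full generality by Rotem \cite{R2}. Huang-Liu-Xi-Zhao \cite{HLXZ} developed the corresponding dual theory, which is the subject of this paper.

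Let $\Lc(\rn)$ be the class of functions $f=e^{-\phi}$, where $\phi:\rn\to(-\infty,\infty]$ is convex and lower semi-continuous, and let $K_f$ be the closure of $\{f>0\}$. For $q>0$, $t>0$, and $f=e^{-\phi}$, $g=e^{-\psi}$ in $\Lc(\rn)$, put
\[
\Vq(f)=\int_\rn |x|^{q-n}f(x)\,dx,\qquad f\oplus t\cdot g=e^{-(\phi^*+t\psi^*)^*},
\]
where $*$ denotes the Legendre-Fenchel conjugate.

\begin{definition}[\cite{HLXZ}]
Let $f=e^{-\phi}\in\Lc(\rn)$ with $0<\int f<\infty$. Its Euclidean and spherical $q$-th dual curvature measures are given, for Borel sets $\mathcal B\subset\rn$ and $\eta\subset\sn$, by
\begin{align*}
\ac(f;\mathcal B)&=\int_{\{x\in\inte K_f:\,\nabla\phi(x)\in\mathcal B\}}|x|^{q-n}f(x)\,dx,\\
\scm(f;\eta)&=\int_{\{x\in\partial K_f:\,\nu_{K_f}(x)\in\eta\}}|x|^{q-n}f(x)\,d\Hm^{n-1}(x),
\end{align*}
where $\nu_{K_f}$ is the outer unit normal of $K_f$.
\end{definition}

The first theorem identifies these measures as the derivative of $\Vq$.

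\begin{theorem}\label{thm var}
Let $q>0$, and let $f=e^{-\phi}\in\Lc(\rn)$ satisfy $0<\int f<\infty$ and $o\in\inte K_f$. If $g=e^{-\psi}\in\Lc(\rn)$ has compact support and $g\not\equiv0$, then
\begin{equation}\label{eq main}
\lim_{t\to0^+}\frac{\Vq(f\oplus t\cdot g)-\Vq(f)}{t}
=\int_\rn\psi^*(y)\,d\ac(f;y)+\int_\sn h_{K_g}(v)\,d\scm(f;v),
\end{equation}
and both integrals converge absolutely.
\end{theorem}

In \cite[Theorem 1.3]{HLXZ} it is assumed that $g(o)>0$, that $f(o)=\max f$, and that
\begin{equation}\label{eq reg}
f(o)-f(x)=O(|x|^{1+\alpha})\quad\text{as }x\to o
\end{equation}
for some $\alpha\in(0,1)$. The conditions on $f$ make it positive near $o$, so Theorem \ref{thm var} contains that result. The proof in \cite{HLXZ} applies the variational formula of \cite{HLYZ} to each level set of $f$. It then uses an anisotropic coarea formula for functions of bounded variation, Rotem's formulas for the distributional derivative of $f$ and for the pointwise derivative of $f\oplus t\cdot g$, and a comparison of $g$ with multiples of characteristic functions. Fang-Ye-Zhang-Zhao \cite{FYZZ} extended this approach to Orlicz weights. B\"or\"oczky-Hu-Liu \cite{BHL}, who also use the coarea formula, removed \eqref{eq reg} for $q=1,\dots,n-1$ and report that their method covers all $q>0$.

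The closest earlier work is that of Ulivelli \cite{U}, who had already removed \eqref{eq reg} and the condition on the maximum. (His preprint also allows $o\in\partial K_f$ when $f(o),g(o)>0$, a case not considered here.) He regards $\Vq(f)$ as a weighted volume of the epigraph of $\phi$, whose graph and vertical wall produce the two terms of \eqref{eq main}. He approximates epigraphs by compact Wulff shapes, and relies on the semigroup property of Wulff shapes and on the weighted Aleksandrov lemma of Kryvonos-Langharst \cite{KL}.

We take the epigraph viewpoint from \cite{U} and the idea of differentiating radial functions from \cite{HLYZ}; the latter has been applied to unbounded convex sets by Schneider \cite{S2}. Comparison with dilates is also a known device, see \cite{LXYZ,FYZ}. The simplification is that no approximation is needed. In polar coordinates about an interior point of the epigraph, the difference quotient on each ray is bounded by a constant times the mass that the epigraph itself carries on that ray. These masses add up to at most $\Vq(f)$. This one estimate handles the singularity of the weight, the unboundedness of the epigraph, and the convergence of both integrals. Level sets, functions of bounded variation, Wulff shapes, and earlier variational formulas play no role.

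The second theorem is \cite[Theorem 1.4]{HLXZ}. It concerns the Minkowski problem for $\ac$.

\begin{theorem}\label{thm mink}
Let $q>0$, and let $\mu$ be a nonzero, finite, even Borel measure on $\rn$ that has finite first moment and is not concentrated on a proper subspace. Then $\mu=\ac(f;\cdot)$ for some even $f\in\Lc(\rn)$ with $0<\int f<\infty$.
\end{theorem}

The proof in \cite{HLXZ} uses a constrained minimization, Blaschke-Santal\'o type inequalities for bodies and for functions, and a selection theorem adapted from \cite{CK}. Santal\'o type inequalities were later avoided in \cite{FYZZ}. Selection theorems for epi-convergence are used in \cite{FR,BHL}, where pairs of measures are prescribed. We minimize the weighted form of the functional of \cite{BB,CK}, but over functions that need not be convex. The a priori bound comes from integrating Fenchel's inequality, in the manner of the classical diameter bound in Minkowski's existence theorem. A weak limit then replaces the selection theorem.

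Section \ref{sec prelim} lists the standard facts that we use. Theorem \ref{thm var} is proved in Section \ref{sec var} and Theorem \ref{thm mink} in Section \ref{sec mink}. The two proofs are independent.

\section{Preliminaries}\label{sec prelim}

We write $B$ for the closed unit ball of $\rn$, and $o$ and $O$ for the origins of $\rn$ and $\mathbb R^{n+1}$. We fix $q>0$ and set $\omega(x)=|x|^{q-n}$ for $x\ne o$ and $\omega(o)=0$. This weight is locally integrable.

\subsection{Convex sets}
The support function of a nonempty set $F$ is $h_F(v)=\sup_{Y\in F}\langle Y,v\rangle$. Let $E\subset\mathbb R^{n+1}$ be closed and convex with $O\in\inte E$. At $\Hm^n$-almost every $X\in\partial E$ there is a unique outer unit normal $\nu=\nu_E(X)$, see \cite[Section 2.2]{S}, and $\langle X,\nu\rangle>0$.

The map $(r,X)\mapsto rX$ is injective and locally Lipschitz on $(0,\infty)\times\partial E$, with Jacobian $r^n\langle X,\nu\rangle$. Let $\Gamma$ be its image. The area formula \cite[Chapter 11]{M} gives the polar coordinate formula
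\begin{equation}\label{eq polar}
\int_\Gamma H=\int_{\partial E}\left(\int_0^\infty r^nH(rX)\,dr\right)\langle X,\nu\rangle\,d\Hm^n(X)
\end{equation}
for every Borel function $H$ that is nonnegative or integrable. The complement of $\Gamma$ is a cone contained in $E$.

\subsection{Convex functions and log-concave functions}
For $u:\rn\to(-\infty,\infty]$ with $u\not\equiv\infty$, the conjugate $u^*(x)=\sup_y\{\langle x,y\rangle-u(y)\}$ is convex and lower semi-continuous, whether or not $u$ is. By definition it satisfies Fenchel's inequality $u^*(x)+u(y)\ge\langle x,y\rangle$.

Let $f=e^{-\phi}\in\Lc(\rn)$ with $0<\int f<\infty$. The set $\dom\phi=\{\phi<\infty\}$ has the same interior as $K_f$, and its boundary is a null set. In this interior, $\phi$ is locally Lipschitz and almost everywhere differentiable. Moreover, there are $a,b>0$ with
\begin{equation}\label{eq growth}
\phi(x)\ge a|x|-b\qquad\text{for all }x\in\rn,
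\end{equation}
see \cite[Lemma 2.5]{CF}. In particular, $\Vq(f)<\infty$.

Write $\epi\phi=\{(x,z)\in\rn\times\mathbb R:z\ge\phi(x)\}$. Let $e^{-\psi}\in\Lc(\rn)$ be nonzero and compactly supported, so that $\psi$ is bounded below. The convex function $p\mapsto\inf_{x+ty=p}\{\phi(x)+t\psi(y)\}$ has conjugate $\phi^*+t\psi^*$, and its biconjugate is its lower semi-continuous hull \cite[Theorem 12.2]{Ro}. Hence
\begin{equation}\label{eq epi}
\epi\,(\phi^*+t\psi^*)^*=\overline{\epi\phi+t\epi\psi}\qquad\text{for }t>0.
\end{equation}

\section{Log-concave functions and the first variation of their epigraphs}\label{sec var}

We begin with the motion of a boundary point along its ray. The sets in the following lemma may be unbounded.

\begin{lemma}\label{lemma ray}
Let $E\subset\mathbb R^{n+1}$ be closed and convex with $O\in\inte E$. Let $F\subset\mathbb R^{n+1}$ be convex, and suppose that $F\subset cE$ and $-Y_0\in cE$ for some $c>0$ and $Y_0\in F$. For $0<t<1/c$ and $X\in\partial E$, put
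\[
E_t=\overline{E+tF},\qquad \rho_t(X)=\max\{r\ge0:rX\in E_t\}.
\]
Then
\begin{equation}\label{eq sandwich}
(1-ct)E\subset E_t\subset(1+ct)E,\qquad |\rho_t(X)-1|\le ct.
\end{equation}
If $E$ has a unique outer unit normal $\nu$ at $X$, then
\begin{equation}\label{eq ray}
\lim_{t\to0^+}\frac{\rho_t(X)-1}{t}=\frac{h_F(\nu)}{\langle X,\nu\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $(1-ct)E-tY_0\subset E$ and $E+tF\subset E+ctE=(1+ct)E$. This proves the inclusions in \eqref{eq sandwich}. The bound on $\rho_t$ follows because the ray through $X$ leaves $E$ at $X$.

Every $Z\in E_t$ satisfies $\langle Z,\nu\rangle\le\langle X,\nu\rangle+th_F(\nu)$. Taking $Z=\rho_t(X)X$ shows that the quotient in \eqref{eq ray} never exceeds the right-hand side.

Conversely, let $\lambda<h_F(\nu)/\langle X,\nu\rangle$. Choose $Y\in F$ such that $V=\lambda X-Y$ has $\langle V,\nu\rangle<0$. The ray $\{X+tV:t\ge0\}$ meets $\inte E$. Otherwise a separating hyperplane would give an outer unit normal $\nu'$ at $X$ with $\langle V,\nu'\rangle\ge0$, whereas $\nu'=\nu$. So for all small $t>0$ we have $X+tV\in E$, and
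\[
(1+\lambda t)X=(X+tV)+tY\in E_t.
\]
Thus $\rho_t(X)\ge1+\lambda t$ for small $t$, which proves \eqref{eq ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm var}]
Both sides of \eqref{eq main} are homogeneous of degree one in $f$, so we may assume $\phi(o)=-1$. Put
\[
E=\epi\phi,\qquad F=\epi\psi,\qquad W(x,z)=\omega(x)e^{-z}.
\]
Since $\phi$ is continuous at $o$, the set $E$ contains $\varepsilon B\times[-\varepsilon,\infty)$ for some $\varepsilon>0$. Also, $F$ is nonempty and lies in $RB\times[-R,\infty)$ for some $R>0$. Hence Lemma \ref{lemma ray} applies with any $Y_0\in F$ and a large enough $c$. Let $0<t<1/(2c)$.

\emph{Step 1: polar coordinates.} Integrating in $z$ and using \eqref{eq epi}, we get
\[
\Vq(f)=\int_EW,\qquad \Vq(f\oplus t\cdot g)=\int_{E_t}W.
\]
Both are finite by \eqref{eq growth} and \eqref{eq sandwich}. The cone $\mathbb R^{n+1}\setminus\Gamma$ lies in $E$, and hence in $(1-ct)E\subset E_t$. Therefore \eqref{eq polar}, with $H=(1_{E_t}-1_E)W$, gives
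\begin{equation}\label{eq quotient}
\frac{\Vq(f\oplus t\cdot g)-\Vq(f)}{t}
=\int_{\partial E}\left(\frac1t\int_1^{\rho_t(X)}r^nW(rX)\,dr\right)\langle X,\nu\rangle\,d\Hm^n(X).
\end{equation}
The function $r\mapsto W(rX)$ is continuous on $(0,\infty)$. By \eqref{eq ray}, the integrand in \eqref{eq quotient} therefore tends to $h_F(\nu)W(X)$ for almost every $X\in\partial E$.

\emph{Step 2: domination.} For $X=(x,z)\in\partial E$ we have $r^nW(rX)=r^q\omega(x)e^{-rz}$, and $z\ge-b$ by \eqref{eq growth}. Consequently,
\[
r^nW(rX)\le 6^qe^{2b}\,s^nW(sX)\qquad\text{whenever }\tfrac14\le s\le\tfrac12\le r\le\tfrac32.
\]
Average over $s\in[\frac14,\frac12]$ and recall that $|\rho_t(X)-1|\le ct<\frac12$. We find that the integrand in \eqref{eq quotient} is bounded in absolute value by a constant, independent of $t$ and $X$, times
\[
\left(\int_0^1s^nW(sX)\,ds\right)\langle X,\nu\rangle.
\]
By \eqref{eq polar}, the integral of this function over $\partial E$ equals $\int_{E\cap\Gamma}W\le\Vq(f)<\infty$. Dominated convergence now gives
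\begin{equation}\label{eq boundary}
\lim_{t\to0^+}\frac{\Vq(f\oplus t\cdot g)-\Vq(f)}{t}=\int_{\partial E}h_F(\nu)\,W\,d\Hm^n,
\end{equation}
and the integral converges absolutely.

\emph{Step 3: the graph and the wall.} The boundary $\partial E$ is the disjoint union of the graph of $\phi$ over $\inte K_f$ and the wall $\{(x,z):x\in\partial K_f,\ z\ge\phi(x)\}$. On the graph,
\[
\nu=\frac{(\nabla\phi,-1)}{\sqrt{1+|\nabla\phi|^2}},\qquad d\Hm^n=\sqrt{1+|\nabla\phi|^2}\,dx.
\]
On the wall, $\nu=(\nu_{K_f}(x),0)$ almost everywhere and $d\Hm^n=d\Hm^{n-1}(x)\,dz$. By the definition of $F$, we have $h_F(y,-1)=\psi^*(y)$ and $h_F(v,0)=h_{K_g}(v)$. Since $\int_{\phi(x)}^\infty e^{-z}dz=f(x)$, the right-hand side of \eqref{eq boundary} equals
\[
\int_{\inte K_f}\psi^*(\nabla\phi)\,f\omega\,dx+\int_{\partial K_f}h_{K_g}(\nu_{K_f})\,f\omega\,d\Hm^{n-1}.
\]
This is the right-hand side of \eqref{eq main}.
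\end{proof}

\section{The Minkowski problem for $\ac$}\label{sec mink}

Let $\mu$ be as in Theorem \ref{thm mink}. Since $\ac(\lambda f;\cdot)=\lambda\ac(f;\cdot)$ for $\lambda>0$, we may assume that $\mu$ is a probability measure. The function $v\mapsto\int|\langle v,y\rangle|\,d\mu(y)$ is continuous and positive on $\sn$, so it has a minimum $c_0>0$.

\subsection{The variational structure}
Let $\mathcal U$ be the class of even Borel functions $u:\rn\to(-\infty,\infty]$ that are bounded below and satisfy $\int u\,d\mu<\infty$. Convexity is not required. We will minimize
\[
J(u)=\int_\rn u\,d\mu-\log\Vq(e^{-u^*}),\qquad u\in\mathcal U,
\]
with $J(u)=\infty$ if $\Vq(e^{-u^*})=0$. Adding a constant to $u$ does not change $J(u)$. The next lemma shows in particular that $e^{-u^*}$ is integrable and $\Vq(e^{-u^*})<\infty$ for every $u\in\mathcal U$.

\begin{lemma}\label{lemma bound}
Let $u\in\mathcal U$ with $\inf u=0$, and put $m=\int u\,d\mu$. Then
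\begin{equation}\label{eq bound}
u^*(x)\ge\frac{c_0|x|}{1+m}-1\quad\text{for all }x\in\rn,\qquad J(u)\ge m-q\log(1+m)-C,
\end{equation}
where $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
As $u$ is even, Fenchel's inequality gives $u^*(x)+u(y)\ge|\langle x,y\rangle|$. Letting $u(y)$ approach its infimum shows that $u^*\ge0$. Integrating against $d\mu(y)$ shows that $u^*(x)+m\ge c_0|x|$. Hence $(1+m)(1+u^*(x))\ge c_0|x|$, which is the first bound. By scaling, it implies
\[
\Vq(e^{-u^*})\le(1+m)^q\int_\rn e^{1-c_0|x|}\omega(x)\,dx,
\]
which gives the second.
\end{proof}

The next proof includes the standard argument for differentiating a conjugate function; compare \cite{BB} and \cite[Proposition 2.1]{R1}.

\begin{lemma}\label{lemma EL}
Suppose that $u$ minimizes $J$ on $\mathcal U$ and that $f=e^{-u^*}$ satisfies $\Vq(f)=1$. Then $\mu=\ac(f;\cdot)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be even, bounded, and continuous. Put $\phi=u^*$ and $\phi_t=(u+t\zeta)^*$ for $t>0$. These functions have the same domain, on which $|\phi-\phi_t|\le t\|\zeta\|_\infty$. From $J(u+t\zeta)\ge J(u)$ and Jensen's inequality for the probability measure $f\omega\,dx$, we get
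\begin{equation}\label{eq jensen}
\int_\rn\zeta\,d\mu\ge\frac1t\log\int_{\dom\phi}e^{\phi-\phi_t}f\omega\,dx\ge\int_{\dom\phi}\frac{\phi-\phi_t}{t}\,f\omega\,dx.
\end{equation}

Fix $x\in\inte K_f$ at which $\phi$ is differentiable, and choose $y_t$ with
\[
\langle x,y_t\rangle-u(y_t)-t\zeta(y_t)\ge\phi_t(x)-t^2.
\]
Fenchel's inequality at $x$ gives
\begin{equation}\label{eq lower}
\frac{\phi(x)-\phi_t(x)}{t}\ge\zeta(y_t)-t.
\end{equation}
With $\varepsilon_t=2t\|\zeta\|_\infty+t^2$, the same inequality at $x+h$ gives
\[
\phi(x+h)\ge\langle x+h,y_t\rangle-u(y_t)\ge\phi(x)+\langle h,y_t\rangle-\varepsilon_t\qquad\text{for all }h\in\rn.
\]
Take $h$ of length $\sqrt{\varepsilon_t}$ in the direction of $y_t-\nabla\phi(x)$. Differentiability at $x$ yields $\sqrt{\varepsilon_t}\,|y_t-\nabla\phi(x)|\le o(\sqrt{\varepsilon_t})+\varepsilon_t$. Thus $y_t\to\nabla\phi(x)$ as $t\to0^+$.

The quotients in \eqref{eq jensen} are uniformly bounded, so Fatou's lemma and \eqref{eq lower} give
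\[
\int_\rn\zeta\,d\mu\ge\int_{\inte K_f}\zeta(\nabla\phi)\,f\omega\,dx=\int_\rn\zeta\,d\ac(f;\cdot).
\]
Replacing $\zeta$ by $-\zeta$ gives equality. Both measures are even, so they coincide.
\end{proof}

\subsection{Existence of a minimizer}

\begin{lemma}\label{lemma min}
The functional $J$ attains a finite minimum on $\mathcal U$.
\end{lemma}

\begin{proof}
The function $u(y)=|y|$ belongs to $\mathcal U$ and has $e^{-u^*}=1_B$. Together with Lemma \ref{lemma bound}, this shows that $\inf J$ is finite. Take a minimizing sequence $u_k$ with $\inf u_k=0$. By \eqref{eq bound}, the numbers $m_k=\int u_k\,d\mu$ are bounded by some $M$, and
\[
f_k(x):=e^{-u_k^*(x)}\le e^{1-c_0|x|/(1+M)}.
\]
After passing to a subsequence, $m_k\to m$ and $f_k\to f_\infty$ weakly-$*$ in $L^\infty(\rn)$. Since $\omega$ is locally integrable and the last bound controls the tails uniformly, $\Vq(f_k)\to\int f_\infty\omega\,dx$.

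Let $u=\liminf_k u_k$ pointwise. This is a nonnegative even Borel function, and $\int u\,d\mu\le m$ by Fatou's lemma. So $u\in\mathcal U$. Fenchel's inequality says that $f_k(x)\le e^{u_k(y)-\langle x,y\rangle}$. Integrating over a ball $Q$ and taking the lower limit in $k$, we obtain
\[
\int_Qf_\infty\,dx\le e^{u(y)}\int_Qe^{-\langle x,y\rangle}\,dx\qquad\text{for every }y\in\rn.
\]
Hence at every Lebesgue point $x$ of $f_\infty$ we have $f_\infty(x)\le e^{u(y)-\langle x,y\rangle}$ for all $y$. That is, $f_\infty\le e^{-u^*}$ almost everywhere. It follows that $\Vq(e^{-u^*})\ge\lim_k\Vq(f_k)$, and therefore $J(u)\le\lim_kJ(u_k)=\inf J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mink}]
Let $u$ be the minimizer from Lemma \ref{lemma min}. Since $J(u)$ is finite, we may add a constant to $u$ so that $f=e^{-u^*}$ has $\Vq(f)=1$. Then $f$ is an even function in $\Lc(\rn)$ with $\int f>0$, and it is integrable by Lemma \ref{lemma bound}. By Lemma \ref{lemma EL}, $\mu=\ac(f;\cdot)$.
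\end{proof}

Finally, the necessity of the moment condition, which receives a separate proof in \cite[Theorem 5.12]{HLXZ}, follows at once from Theorem \ref{thm var}.

\begin{coro}
Let $q>0$ and $f\in\Lc(\rn)$ with $0<\int f<\infty$. If $o\in\inte K_f$, and in particular if $f$ is even, then $\ac(f;\cdot)$ has finite first moment and $\scm(f;\cdot)$ is finite.
\end{coro}

\begin{proof}
Take $g=1_B$ in Theorem \ref{thm var}. Then $\psi^*(y)=|y|$, and $h_{K_g}=1$ on $\sn$.
\end{proof}

\end{document}
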